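\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Mode Locking and Exact Values of Residual KPP Front Speeds in Time-Periodic Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computations of Zu, Chen and Xin indicate that the minimal speed $c^*$ of Kolmogorov-Petrovsky-Piskunov (KPP) fronts in a time-periodic cellular flow stays of order one as the diffusivity $\epsilon$ tends to zero. We prove this for every perturbation amplitude $\theta\in(0,1]$ and every reaction rate, and we find the limit exactly on an infinite sequence of explicit intervals $I_m$ of amplitudes. If $\theta\in I_m$ and the reaction rate is at least $6/m$, the speed in the $x$ direction tends to $1/(2\pi m)$, with an error of exact order $\epsilon$. The first interval is $I_1=[1/100,1/6]$. For any fixed reaction rate, the residual speed obeys the law $\pi/(2\log(1/\theta)+O(1))$ as $\theta\downarrow0$. The proof matches a scalar barrier for the fluid trajectories with a ballistic orbit of the same speed.
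\end{abstract}

\section{Introduction}
Flames, plankton blooms and autocatalytic reactions spread as fronts whose speed is set jointly by reaction, diffusion and stirring~\cite{X09}. When molecular diffusion is weak, one would like to know whether stirring can sustain a positive speed, and what that speed is.

We study these questions for the flow
\begin{equation}\label{flow}
\vec B=(\cos2\pi y+\theta\cos t\,\sin2\pi y,\ \cos2\pi x+\theta\cos t\,\sin2\pi x),\qquad 0<\theta\le1,
\end{equation}
and the equation
\[
u_t=\epsilon\Delta u+\vec B\cdot\nabla u+r\,u(1-u),\qquad r=1/\tau>0 .
\]
The minimal front speed along a unit vector $e=(e_1,e_2)$ is~\cite{NRX}
\begin{equation}\label{var}
c^*=\inf_{\lambda>0}\mu(\lambda)/\lambda,
\end{equation}
where $\mu(\lambda)$ is the principal eigenvalue, on space-time periodic functions, of
\begin{equation}\label{op}
\epsilon\Delta+(\vec B+2\epsilon\lambda e)\cdot\nabla+\epsilon\lambda^2+\lambda e\cdot\vec B+r-\partial_t .
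\end{equation}

Chaotic advection in oscillating cells was analyzed in~\cite{CW}, and residual diffusion was computed in~\cite{BCVV}. Zu, Chen and Xin~\cite{ZCX} evaluated (\ref{var}) numerically for $e=(1,0)$ and $\theta=0.01,\,0.1,\,1$, and found that $c^*$ does not vanish as $\epsilon\downarrow0$. Particle methods for (\ref{var}) followed in~\cite{LWXZ}. For steady flows there are rigorous large amplitude asymptotics~\cite{NR,Z}, and formal asymptotics predict that in steady cells $c^*$ decays logarithmically in $\epsilon$ at fixed $r$~\cite{TV}. Locking of thin fronts to the forcing frequency has been seen in simulations~\cite{CTVV} and experiments~\cite{PS}, and explained by invariant manifolds in~\cite{LMM}. We know of no published proof of the residual KPP speed for (\ref{flow}), and of no formula for it.

For integers $m\ge1$ define
\begin{equation}\label{Im}
I_m=[\theta_m^-,\theta_m^+]=e^{-(m-1)\pi^2}\times
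\begin{cases}[10^{-2},\,1/6],&m\text{ odd},\\ [10^{-3},\,75],&m\text{ even},\end{cases}
\qquad c_m=\frac{|e_1+e_2|}{2\pi m}.
\end{equation}
These disjoint intervals decrease to $0$ and fill about $71\%$ of the logarithmic scale of small amplitudes. Our main result is that, when $e_1+e_2\ne0$,
\[
c\,\epsilon\le c^*-c_m\le C\epsilon\qquad\text{for }\theta\in I_m,\quad r\ge6/m,\quad \epsilon\text{ small},
\]
with positive constants $c,C$. On these plateaus the residual speed depends on neither $\theta$ nor $r$.

Three ingredients of the proof have earlier sources. Reversing symmetries were used to construct ballistic orbits of ABC flows in~\cite{XYZ,MXYZ}. The exchange between cells is measured by a Melnikov integral, as in~\cite{CW}. That a Lyapunov exponent is the cost of following an orbit under small noise goes back to Kifer~\cite{K}. We prove the versions we need, with explicit errors at finite $\theta$ and with no hyperbolicity assumption.

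Section 2 determines the fastest drift of fluid particles. Section 3 turns this into estimates of $\mu$. Section 4 states and proves the results on front speeds, and Section 5 lists what remains open.

\section{Properties of Cellular Flows}
We write $\vartheta=\theta e^{(m-1)\pi^2}$ for the index $m$ under discussion. Let $m(\theta)$ be the least $m$ with $\theta\ge\theta_m^-$, so that $m(\theta)=m$ on $I_m$. By (\ref{Im}),
\begin{equation}\label{range}
m=m(\theta)\ge2\quad\Longrightarrow\quad 10^{-3}\le\vartheta\le200,\quad m\theta\le0.02 .
\end{equation}

\subsection{Moving Frame}
Set
\[
\gamma=2\pi,\quad A=\sqrt{1+\theta^2\cos^2t},\quad \phi=\arctan(\theta\cos t),\quad b=-\dot\phi=\frac{\theta\sin t}{A^2}.
\]
Then $\vec B=A(\cos(2\pi y-\phi),\cos(2\pi x-\phi))$. In the variables
\[
\eta=\pi(x+y)-\phi-\pi/2,\qquad Q=\pi(x-y),
\]
the particle equation $\dot X=\vec B(X,t)$ becomes
\begin{equation}\label{ode}
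\dot\eta=-\gamma A\cos Q\sin\eta+b,\qquad \dot Q=\gamma A\sin Q\cos\eta .
\end{equation}
A prime denotes differentiation in the time $s$ given by $ds=\gamma A\,dt$. Thus
\[
\eta'=-\cos Q\sin\eta+\beta,\quad Q'=\sin Q\cos\eta,\qquad
\beta=\bar\beta\,\frac{\sin t}{A^3},\quad \bar\beta=\frac{\theta}{\gamma}.
\]

The lines $Q\in\pi\mathbb Z$ are invariant. On them, the sign of $\dot\eta$ at the points $\eta\in\pi/2+\pi\mathbb Z$ is independent of time and alternates. Hence an orbit on such a line never moves by more than $2\pi$. For $t_*,\eta_*\in\pi/2+\pi\mathbb Z$, system (\ref{ode}) is invariant under the reflection
\begin{equation}\label{rev}
(t,\eta,Q)\mapsto(2t_*-t,\,2\eta_*-\eta,\,Q).
\end{equation}

Consider an orbit in the cell $\mathcal R=\{|\eta|\le\pi/2,\ 0\le Q<\pi\}$, where $Q$ is nondecreasing. For $Q>0$ put
\[
q=\pi-Q,\quad H=\sin Q\sin\eta,\quad z=\log\tan\frac Q2,\quad v=\tan\frac\eta2,
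\]
\[
\psi=z-\cos Q\,\log(1+v^2).
\]
Here $\sin Q=\sech z$ and $-\cos Q=\tanh z$. Differentiation gives
\begin{equation}\label{energy}
dH=\beta\,dQ
\end{equation}
and
\[
\psi'=1-\sin^2Q\,\big[1-\cos\eta-\cos\eta\,\log(1+v^2)\big]-\beta v\cos Q .
\]
Since $v^2=(1-\cos\eta)/(1+\cos\eta)\le\sin^2\eta$, the bracket lies in $[0,\sin^2\eta]$. So $\psi$ serves as a clock:
\begin{equation}\label{clock}
|\dot\psi-\gamma A|\le\gamma AH^2+\theta .
\end{equation}
In particular,
\begin{equation}\label{clock2}
|\dot\psi-\gamma|\le\theta+7\theta^2\le3\theta\qquad\text{if }\theta\le1/6,\ |H|\le3\theta/4 .
\end{equation}
The function $\psi$ has the sign of $z$, and
\begin{equation}\label{psiz}
0\le|\psi|-|z|\le\min\{\log2,\ |z|\log2,\ \sin^2\eta\}.
\end{equation}
Consequently
\begin{equation}\label{psiQ}
\psi\ge\log(Q/4)\ \text{ if }Q\le\pi/2,\qquad \psi\le\log(4/q)\ \text{ if }Q\ge\pi/2 .
\end{equation}

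\subsection{A Barrier for the Drift}
For every orbit of (\ref{ode}), $\eta$ is a subsolution of the scalar equation
\begin{equation}\label{scalar}
\dot\eta=\gamma A|\sin\eta|+b .
\end{equation}

\begin{lem}\label{barrier}
Let $m\ge1$ and $0<\theta\le\theta_m^+$. The solution of (\ref{scalar}) with $\bar\eta(0)=0$ satisfies $\bar\eta(2\pi m)<2\pi$.
\end{lem}

\begin{proof}
Equation (\ref{scalar}) is Lipschitz, so its solutions are strictly ordered. It is $\pi$-periodic in $\eta$. It is invariant under $(t,\eta)\mapsto(2t_*-t,2\eta_*-\eta)$ for $t_*\in\pi/2+\pi\mathbb Z$ and $\eta_*\in\frac\pi2\mathbb Z$. While $\sin t\le0$, the constants in $\pi\mathbb Z$ are supersolutions.

Let $\Gamma=\gamma\sqrt{1+\theta^2}+\theta/2$, so that $0<\Gamma-\gamma\le\theta/2+\pi\theta^2$. For $0\le\eta\le\pi/2$, the function $v=\tan(\eta/2)$ obeys
\[
\dot v=\gamma Av+\tfrac12b(1+v^2)\le\Gamma v+\tfrac12|b| .
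\]
Integrate from the last zero of $v$ until $v=1$. Using $|b|\le\theta t$, we see that $\bar\eta$ does not reach $\pi/2$ before the time
\[
T_1=\Gamma^{-1}\log(2\gamma^2/\theta).
\]
Using $|b|\le\theta$, we see that any passage from $0$ to $\pi/2$ lasts at least
\[
T_2=\Gamma^{-1}\log(2\gamma/\theta).
\]
By reflection, so does any passage from $\pi/2$ to $\pi$.

Let $m$ be even and $t_*=(m-1)\pi/2$. Then $\vartheta\le75$ and $(m-1)\theta<0.004$, so
\[
\Gamma(T_1-t_*)=\log(8\pi^2/\vartheta)-(\Gamma-\gamma)t_*>0.05-0.004>0 .
\]
Thus $\bar\eta(t_*)<\pi/2$. Comparing $\bar\eta$ with its reflection about $(t_*,\pi/2)$ gives $\bar\eta((m-1)\pi)<\pi$. Since $\sin t\le0$ on $[(m-1)\pi,m\pi]$, we get $\bar\eta(m\pi)<\pi$. Periodicity gives $\bar\eta(2m\pi)<2\pi$.

Let $m$ be odd and $t_*=m\pi-\pi/2$. Then $\vartheta\le1/6$, so
\[
\Gamma(T_1+T_2-t_*)=\log(32\pi^3/\vartheta^2)-\pi^2-(\Gamma-\gamma)t_*>0.6-0.3>0 .
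\]
Thus $\bar\eta(t_*)<\pi$. Reflection about $(t_*,\pi)$ gives $\bar\eta(2m\pi-\pi)<2\pi$, and $\sin t\le0$ on the remaining half period.
\end{proof}

\subsection{Ballistic Orbits}
We now construct an orbit that travels exactly as fast as the barrier permits.

\begin{lem}\label{orbit}
Let $0<\theta\le1$ and $m=m(\theta)$. There are $t_0\in\pi/2+\pi\mathbb Z$ and an orbit which, with $t_1=t_0+m\pi$, stays in $\mathcal R$ on $[t_0,t_1]$ and satisfies
\[
\eta(t_0)=-\pi/2,\quad \eta(t_1)=\pi/2,\quad 0<Q(t_0)<\pi/2<Q(t_1),
\]
and $|H|\le\theta/2$ on $[t_0,t_1]$. In the original variables,
\begin{equation}\label{ball}
\bar X(t+2\pi m)=\bar X(t)+(1,1).
\end{equation}
\end{lem}

\begin{proof}
Take $t_0=\pi-m\pi/2$ for odd $m$, and $t_0=\pi/2-m\pi/2$ for even $m$.

\emph{Step 1: shooting.} Start orbits at $(\eta,Q)=(-\pi/2,h)$ at time $t_0$, with $0\le h\le\theta/4$. By (\ref{energy}), $|H|\le h+\pi\bar\beta\le3\theta/4$ while they are in $\mathcal R$. On the sides $\eta=\pm\pi/2$ we therefore have $|\cos Q|\ge\sqrt7/4>\bar\beta$. So the orbits meet the sides transversally, moving inward if $Q<\pi/2$ and outward if $Q>\pi/2$.

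Call $h$ \emph{fast} if its orbit first leaves $\mathcal R$ through the right side before $t_1$. Fast values form a relatively open set, which does not contain $0$. Suppose it is nonempty, and let $h_*$ be its infimum. Then $h_*$ is not fast. Its orbit cannot leave on the left by time $t_1$, or remain inside through time $t_1$, because nearby values would then not be fast. So it leaves on the right exactly at $t_1$.

On this orbit $H(t_0)<0<H(t_1)$, and the total variation of $H$ on $[t_0,t_1]$ is at most $\theta/2$. Hence $|H|\le\theta/2$. By uniqueness, the orbit is invariant under the reflections (\ref{rev}) about $(t_0,-\pi/2)$ and $(t_1,\pi/2)$. Their composition gives (\ref{ball}). It remains to find one fast value.

\emph{Step 2: aiming.} Fix $t_c\in(t_0,t_1)$ and $\nu>0$. Suppose that $\dot\psi\ge\nu$ on the orbits with $h>0$ as long as $t\le t_c$ and $Q\le\pi/2$, and that
\[
\varrho:=4e^{-\nu(t_c-t_0)}\le\theta/4 .
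\]
By (\ref{psiQ}), the orbit with $h=\varrho$ reaches $Q=\pi/2$ by time $t_c$. The orbit with $h=0$ never does. The crossing is transversal, since $|\sin\eta|=|H|<1$ there. So the least $h$ whose orbit reaches $Q=\pi/2$ by time $t_c$ satisfies
\[
0<h\le\varrho,\qquad Q(t_c)=\pi/2,\qquad\psi(t_c)=0 .
\]
We show that this $h$ is fast for a suitable $t_c$. Let $t_e>t_c$ be the smaller of $t_1$ and the exit time of its orbit.

\emph{Step 3: the case $\theta\le1/6$.} Take $t_c=t_0+m\pi/2-d$, with $d=1/5$ for odd $m$ and $d=0$ for even $m$. Then $t_c=\pi-1/5$ or $t_c=\pi/2$, respectively. By (\ref{clock2}) we may take $\nu=\gamma-3\theta$. Put
\[
\varrho_\pm=4e^{-\nu(m\pi/2\pm d)},\qquad M=\pi\sech(1/4)\sin t_c ,
\]
so that $\varrho=\varrho_-$. We have $M>0.6$ for odd $m$ and $M>3$ for even $m$. We claim that
\begin{equation}\label{key}
\varrho_-\le\theta/4,\qquad \varrho_-+(1+\bar\beta)\varrho_+<\bar\beta\,(M-2.1\,\theta).
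\end{equation}
Since $8\pi e^{-\pi^2}<0.0013$,
\[
(1+\bar\beta)\,\varrho_\pm/\bar\beta\le0.0013\,\vartheta^{-1}e^{6m\theta\mp\gamma d}.
\]
For odd $m$, use $2\cosh(\gamma/5)<3.8$. It then suffices to have
\[
0.00494\,\vartheta^{-1}e^{6m\theta}+2.1\,\theta<0.6 .
\]
If $m=1$, the left side is convex in $\theta=\vartheta$. It is below $0.55$ at $\theta=0.01$ and below $0.44$ at $\theta=1/6$. If $m\ge3$, then $\vartheta\ge0.01$ and $m\theta<10^{-6}$, so it is below $0.5$. For even $m$, (\ref{range}) gives $\varrho_-/\bar\beta\le1.3e^{0.12}<\pi/2$ and $2.6e^{0.12}+2.1\theta<3$. As $\theta/4=\bar\beta\pi/2$, this proves (\ref{key}).

Next we estimate the change in $H$. By (\ref{clock2}) and (\ref{psiz}), on $[t_0,t_e]$ we have $|t-t_c|\le|\psi|/\nu\le0.3|z|$, and hence
\[
|t-t_c-z/\gamma|\le(0.9\,\theta|z|+\sin^2\eta)/\gamma .
\]
Since $dQ=\sech z\,dz$, we have $\int|z|\,dQ\le4$. With $\bar H=3\theta/4$,
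\[
\int\sin^2\eta\,dQ\le\int_0^\pi\min\{1,\bar H^2/\sin^2Q\}\,dQ\le4\bar H=3\theta .
\]
Also $0\le1-A^{-3}\le3\theta^2/2$, and
\[
\int_{\mathbb R}\sin(t_c+z/\gamma)\sech z\,dz=M .
\]
Write $q_e=q(t_e)\in(0,\pi/2)$. The orbit covers the range $h\le Q\le\pi-q_e$, so
\[
\int_{t_0}^{t_e}\frac{\sin t}{A^3}\,dQ\ge M-q_e-h-\frac{6.6\,\theta}{\gamma}-\frac{3\pi\theta^2}{2}\ge M-q_e-2.1\,\theta .
\]
With (\ref{energy}) and (\ref{key}), this yields
\begin{equation}\label{end}
H(t_e)+\bar\beta q_e>(1+\bar\beta)\varrho_+ .
\end{equation}
An exit on the left would give $H(t_e)=-\sin q_e<-\bar\beta q_e$, contrary to (\ref{end}). If $t_e=t_1$, then $H(t_e)\le q_e$ and (\ref{end}) give $q_e>\varrho_+$. But $\psi(t_1)\ge\nu(t_1-t_c)$ and (\ref{psiQ}) give $q_e\le\varrho_+$. So $h$ is fast.

\emph{Step 4: the case $1/6\le\theta\le1$.} Now $m=1$ and $[t_0,t_1]=[\pi/2,3\pi/2]$. On this interval $\beta$ decreases, and it changes sign at $\pi$. Take $t_c=t_0+1$. While $t\le t_c$ and $Q\le\pi/2$, (\ref{energy}) gives $|H|\le\theta/4$. By (\ref{clock}) we may take $\nu=\gamma(1-\theta^2/16)-\theta$. Then
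\[
\varrho/\bar\beta=8\pi\theta^{-1}\exp(\theta+\pi\theta^2/8-2\pi).
\]
This convex function of $\theta$ is below $0.34$ at $1/6$, and below $0.19$ at $1/2$ and at $1$. In particular $\varrho\le\theta/4$ and $\pi/2-\varrho>1.53$.

On $[t_c,t_e]$ we have $|H|\le\theta/2$, so $\dot\psi\ge3.7$ and $q(t)\le4e^{-3.7(t-t_c)}$. For $t\ge\pi$ we have $|\beta|\le\bar\beta(t-\pi)$. After an integration by parts, the times $t\ge\pi$ therefore lower $H$ by at most
\[
\bar\beta\int_\pi^\infty4e^{-3.7(t-t_c)}\,dt<0.14\,\bar\beta .
\]
Hence $H(t_e)\ge1.53\,\beta(t_c)-\varrho-0.14\,\bar\beta$. The ratio
\[
\beta(t_c)/\bar\beta=\cos1\,(1+\theta^2\sin^21)^{-3/2}
\]
exceeds $0.42$ for $\theta\le1/2$ and $0.24$ for $\theta\le1$. Thus $H(t_e)>0.16\bar\beta$ for $\theta\in[1/6,1/2]$, and $H(t_e)>0.037\bar\beta$ for $\theta\in[1/2,1]$. In both cases $H(t_e)>0.002$. This excludes an exit on the left. It also excludes $t_e=t_1$, which would give $H(t_e)\le q(t_1)\le4e^{-3.7(\pi-1)}<0.002$. So $h$ is fast.
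\end{proof}

\subsection{Stability Analysis}
Let $\chi\ge0$ be the Floquet exponent of $\bar X$. That is, $e^{2\pi m\chi}$ is the spectral radius of the linearized flow over one period.

\begin{lem}\label{floquet}
We have $\chi<6/m$ if $\theta\le1/6$, and $\chi<8/m$ for all $\theta\le1$.
\end{lem}

\begin{proof}
The symmetric part of the Jacobian of (\ref{ode}) has norm at most $\gamma A$. So $\chi\le\gamma\sqrt{1+\theta^2/2}<8$, which settles the case $\theta>1/6$.

Let $\theta\le1/6$. For a solution $(\delta\eta,\delta Q)$ of the linearized system, put $\alpha=\delta Q/\sin Q$ and $\omega=\sin Q\,\delta\eta$. A direct computation gives
\[
\alpha'=-\frac{H}{\sin^2Q}\,\omega,\qquad \omega'=H\sin^2Q\;\alpha .
\]
Let $\ell=\min\{\sin Q,\theta\}$ and $N=\ell\alpha^2+\omega^2/\ell$. Since $|H|\le\ell\le\sin Q$ and $2|\alpha\omega|\le N$,
\[
|(\log N)'|\le|(\log\ell)'|+|\sin\eta|+\sin^2Q .
\]
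Let $\mathcal I$ be the $s$-integral of the right side over $[t_0,t_1]$. The second half of the period is the mirror image of the first, and $\sqrt N$ is a periodic family of norms. Hence $2\pi m\chi\le\mathcal I$.

On $[t_0,t_1]$, $\ell$ rises to $\theta$ and then falls. Since $\log(1/\sin Q)\le|z|\le|\psi|$, (\ref{clock2}) bounds the variation of $\log\ell$ by
\[
2\log\theta+\psi(t_1)-\psi(t_0)\le2\log\vartheta+2\pi^2+3\pi m\theta .
\]
In $\mathcal R$ we also have
\[
(-\cos Q)'\ge\sin^2Q-H^2,\qquad(-|\eta|\cos Q)'\ge|\sin\eta|-|H|-\bar\beta .
\]
The interval has $s$-length at most $20m$, and $H^2+|H|+\bar\beta\le\theta$. So the other two terms contribute at most $2+\pi+20m\theta$. Altogether,
\[
\mathcal I\le2\log\vartheta+30m\theta+25 .
\]
This is below $27$ if $m=1$, and below $36.3$ if $m\ge2$, by (\ref{range}). Both numbers are less than $12\pi$.
\end{proof}

\section{Eigenvalue Estimates}
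Let $dX=\vec B(X,t)\,dt+\sqrt{2\epsilon}\,dW$, started at $X_0$ at time $0$, where $W$ is a planar Brownian motion. The field $\vec B$ is even in $t$. The Feynman-Kac formula, and comparison with the positive eigenfunction of (\ref{op}), therefore give
\begin{equation}\label{FK}
\mu(\lambda)=r+\lim_{t\in2\pi\mathbb N,\ t\to\infty}\frac1t\log\E\,e^{\lambda e\cdot(X_t-X_0)},
\end{equation}
uniformly in $X_0$. Since $\vec B((\frac12,\frac12)-X,t+\pi)=-\vec B(X,t)$, the directions $e$ and $-e$ have the same eigenvalue. From now on we assume $a:=e_1+e_2\ge0$.

\subsection{Upper Bound}
The strict inequality in Lemma~\ref{barrier} survives small noise. The noise can also carry a particle across the lines $Q\in\pi\mathbb Z$, but a particle that does so loses more along the channel than it gains across it.

\begin{lem}\label{upper}
Let $r>0$. If $a>0$ and $\theta\le\theta_m^+$, then $c^*\le c_m+C\epsilon$ for all $\epsilon>0$, with $C$ independent of $\epsilon$. If $a=0$, then $c^*\to0$ as $\epsilon\downarrow0$ for every $\theta\le1$.
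\end{lem}

\begin{proof}
Let $J=\lceil\eta/2\pi\rceil$, $K=\lfloor Q/\pi\rfloor$ and $a_\perp=(e_1-e_2)/2$. Then $e\cdot X$ differs from $Y=aJ+a_\perp K$ by a bounded amount.

Suppose $a>0$. Fix an integer $n$ with $na\ge2a+|a_\perp|$, and put $L=2\pi mn$. In the variables $(\eta,Q)$, the noise is $\xi=2\pi\sqrt\epsilon\,\widetilde W$, with $\widetilde W$ a standard planar Brownian motion. Write $\|\xi\|=\sup_{[0,L]}|\xi|$. By Gronwall's inequality, the noisy path stays on $[0,L]$ within $C_L\|\xi\|$ of the orbit of (\ref{ode}) through any one of its points.

Let $\delta_0=2\pi-\bar\eta(2\pi m)>0$, and choose $\delta>0$ with $C_L\delta<\min\{\delta_0,1\}$. If $\|\xi\|\le\delta$, there are two possibilities for the increments over $[0,L]$.
\begin{itemize}
\item The path avoids the lines $Q\in\pi\mathbb Z$. Then $\Delta K=0$. Applying Lemma~\ref{barrier} $n$ times, the orbit with the same starting point has $\eta(L)\le2\pi(J(0)+n)-\delta_0$. Thus $\Delta J\le n$.
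\item The path touches one of these lines. Then it stays within distance $1$ of an orbit on that line, which moves by at most $2\pi$. Thus $|\Delta K|\le1$ and $\Delta J\le2$.
\end{itemize}
In both cases $\Delta Y\le na$. If $\|\xi\|>\delta$, boundedness of the drift gives $\Delta Y\le C_1\|\xi\|^2$. So, for every starting point,
\[
\Delta Y\le na+C_1\|\xi\|^2 .
\]
The law of $\|\xi\|^2/\epsilon$ is independent of $\epsilon$ and has a finite exponential moment. Choose $\kappa>0$ with $\E\exp(\kappa C_1\|\xi\|^2/\epsilon)\le2$, and take $\lambda=\kappa/\epsilon$. The Markov property and (\ref{FK}) give
\[
\mu(\lambda)\le r+(\lambda na+\log2)/L .
\]
Since $na/L=c_m$, we obtain $c^*\le c_m+(r+1)\epsilon/\kappa$.

If $a=0$, the same alternative gives $\Delta Y\le|a_\perp|+C_1\|\xi\|^2$ for any $L\in2\pi\mathbb N$, without using Lemma~\ref{barrier}. Hence $\limsup_{\epsilon\downarrow0}c^*\le|a_\perp|/L$, and $L$ is arbitrary.
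\end{proof}

\subsection{Lower Bound}
Two bounds hold for all $\epsilon$ and $\lambda$:
\begin{equation}\label{easy}
\mu(\lambda)\ge r,\qquad\mu(\lambda)\ge r+\epsilon\lambda^2-2\lambda .
\end{equation}
For the first, take $X_0$ uniform on the torus. This law is preserved and $\vec B$ has spatial mean zero, so $\E(X_t-X_0)=0$ and Jensen's inequality applies in (\ref{FK}). The second follows from (\ref{FK}) and $|\vec B|\le2$.

\begin{lem}\label{lower}
Let $m=m(\theta)$ and $\chi_1>\chi$. There is $\epsilon_0>0$ such that
\[
\mu(\lambda)\ge r-\chi_1+\lambda c_m\qquad\text{for all }\lambda>0,\ 0<\epsilon<\epsilon_0 .
\]
\end{lem}

\begin{proof}
Let $U(t,\sigma)$ be the linearized flow along $\bar X$. It has determinant one. Fix $\chi_2\in(\chi,\chi_1)$. By Floquet theory, $\|U(t,\sigma)\|\le Ce^{\chi_2|t-\sigma|}$.

Take $L\in2\pi m\mathbb N$ and $X_0=\bar X(0)+\sqrt\epsilon\,p$ with $|p|\le1$. By Taylor's formula and Gronwall's inequality, as $\epsilon\downarrow0$,
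\[
\frac{X_L-\bar X(L)}{\sqrt\epsilon}\longrightarrow U(L,0)p+G
\]
in probability, uniformly in $p$. Here $G$ is a centered Gaussian vector with covariance
\[
\Sigma=2\int_0^LU(L,\sigma)U(L,\sigma)^T\,d\sigma .
\]
Restricting the integral to $[L-1,L]$ and to $[0,1]$ gives
\[
\Sigma\ge c\,\mathrm{Id},\qquad\Sigma\ge c\,U(L,0)U(L,0)^T,
\]
with $c>0$ independent of $L$. So on the unit disc, the density of $U(L,0)p+G$ is at least $c'(\det\Sigma)^{-1/2}$, with $c'$ independent of $L$ and $p$. For $2\times2$ matrices, $\det\Sigma=\frac12\operatorname{tr}(\operatorname{adj}\Sigma\cdot\Sigma)$. Since $\det U=1$, this gives, in the Frobenius norm,
\[
\det\Sigma=2\int_0^L\!\!\int_0^L\|U(\sigma,\sigma')\|_F^2\,d\sigma\,d\sigma'\le CL^2e^{2\chi_2L}.
\]
Thus the limiting probability of the unit disc is at least $c''L^{-1}e^{-\chi_2L}$. Fix $L$ so large that this exceeds $2e^{-\chi_1L}$. Then for all small $\epsilon$ and all $|p|\le1$,
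\[
\mathbb P\big(|X_L-\bar X(L)|<\sqrt\epsilon\big)\ge e^{-\chi_1L}.
\]
Iterate this bound using (\ref{ball}) and the Markov property. For $X_0=\bar X(0)$,
\[
\E\,e^{\lambda e\cdot(X_{kL}-X_0)}\ge e^{-\chi_1kL}\,e^{\lambda(c_mkL-\sqrt\epsilon)} .
\]
Letting $k\to\infty$ in (\ref{FK}) completes the proof.
\end{proof}

\section{Results on Residual Speeds}
On the intervals (\ref{Im}), the bounds of Section 3 meet.

\begin{thm}[Exact residual speeds]\label{main}
Let $m\ge1$, $\theta\in I_m$, $r\ge6/m$ and $e_1+e_2\ne0$. There are $c,C,\epsilon_0>0$, depending on $\theta$, $r$ and $e$, such that
\[
c\,\epsilon\le c^*-\frac{|e_1+e_2|}{2\pi m}\le C\epsilon\qquad\text{for }0<\epsilon<\epsilon_0 .
\]
The upper bound holds for every $r>0$.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{upper}. By Lemma~\ref{floquet} we can choose $\chi_1\in(\chi,r)$. For $\lambda\le3/\epsilon$, Lemma~\ref{lower} gives
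\[
\mu(\lambda)/\lambda\ge c_m+(r-\chi_1)\epsilon/3 .
\]
For $\lambda\ge3/\epsilon$, (\ref{easy}) gives $\mu(\lambda)/\lambda\ge1>c_m+1/2$. Now apply (\ref{var}).
\end{proof}

For example, let $e=(1,0)$ and $r\ge6$. At $\theta=0.01$ and at $\theta=0.1$, two of the three amplitudes computed in~\cite{ZCX}, the residual speed is the same number, $1/(2\pi)$. For any fixed $r>0$, the theorem applies on all but finitely many of the intervals $I_m$. The next result covers all amplitudes and reaction rates.

\begin{thm}[All amplitudes]\label{all}
Let $0<\theta\le1$, $r>0$ and $m=m(\theta)$.
\begin{enumerate}
\item[(i)] For all sufficiently small $\epsilon$, we have $c^*\ge\min\{1,mr/8\}\,c_m$. In particular, the residual speed is positive whenever $e_1+e_2\ne0$. If $e_1+e_2=0$, then $c^*\to0$.
\item[(ii)] If $m\ge2$ and $r\ge6/m$, then
\[
c_m\le\liminf_{\epsilon\downarrow0}c^*\le\limsup_{\epsilon\downarrow0}c^*\le c_{m-1}.
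\]
\item[(iii)] For fixed $r$, both $\liminf_{\epsilon\downarrow0}c^*$ and $\limsup_{\epsilon\downarrow0}c^*$ have the form
\[
\frac{\pi|e_1+e_2|}{2\log(1/\theta)+O(1)}\qquad\text{as }\theta\downarrow0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The case $e_1+e_2=0$ is contained in Lemma~\ref{upper}, so let $c_m>0$. Take $\chi_1=8/m$ in Lemma~\ref{lower}. Together with (\ref{easy}), it gives
\[
\mu(\lambda)/\lambda\ge\max\{r/\lambda,\ c_m+(r-\chi_1)/\lambda\}.
\]
If $r\ge\chi_1$, the right side is at least $c_m$. If $r<\chi_1$, its minimum is attained at $\lambda=\chi_1/c_m$ and equals $rc_m/\chi_1$. This proves (i).

Taking $\chi_1=6/m$ gives the lower bound in (ii). The upper bound follows from Lemma~\ref{upper} with index $m-1$, since $\theta<\theta_{m-1}^-<\theta_{m-1}^+$. Finally, (\ref{range}) gives $m\pi^2=\log(1/\theta)+O(1)$, so (iii) follows from (ii).
\end{proof}

\section{Concluding Remarks}
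We have proved that the flow (\ref{flow}) has a residual KPP speed at every amplitude in $(0,1]$. On the intervals $I_m$, for $r\ge6/m$, this speed is locked to the forcing: the front advances by the lattice vector $(1,1)$ in exactly $m$ periods. The correction due to diffusion is linear in $\epsilon$. The speed is thus set by the fastest fluid trajectories, rather than by the typical ones sampled in the mean square displacements of~\cite{ZCX}.

Some cases are not determined exactly. For $r<6/m$, and for $\theta$ between the intervals $I_m$, we obtain bounds but not the existence of the limit. For $1/6<\theta\le1$, which includes the third amplitude in~\cite{ZCX}, we prove only the lower bound of Theorem~\ref{all}(i). The endpoints in (\ref{Im}) and the threshold $6/m$ are not optimized. The constants in Theorem~\ref{main} are not explicit, so we make no comparison with computations at a given $\epsilon$. A barrier that depends on $Q$ as well as $\eta$ is a natural next step toward the remaining amplitudes.

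\end{document}
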